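\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Negative weights in induced \(W\!\)-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasiak asked whether a \(W\!\)-graph induced from one with nonnegative
weights must itself have nonnegative weights. We show that the answer is
no, even for admissible graphs in type \(A\): induction from a proper
irreducible parabolic subgroup of a symmetric group preserves
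nonnegativity if and only if the subgroup has rank at most two. The
positive half rests on a further result, that the Kazhdan--Lusztig
structure constants of a finite Coxeter group are nonnegative when the
parameter is specialized to \(\sqrt{-1}\).
\end{abstract}

\maketitle

\section{Introduction}

Let \((W,S)\) be a Coxeter system with Hecke algebra \(\HH\). In
\cite{KL} Kazhdan and Lusztig showed how to record an \(\HH\)-module as a
graph with coloured vertices and weighted edges, called a \(W\!\)-graph,
and they constructed such a graph for the regular module. Its weights
are nonnegative, as Elias and Williamson \cite{EW1} proved for arbitrary
\(W\!\). Stembridge \cite{St} made nonnegativity one of the axioms for
his \emph{admissible} \(W\!\)-graphs, and Nguyen \cite{Ng} proved that in
type \(A\) the axioms are strong enough to force every cell to be a
Kazhdan--Lusztig cell.

In \cite{HY} Howlett and Yin showed that if \(J\subseteq S\) then every
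\(W_J\)-graph \(\Gamma\) gives rise to a \(W\!\)-graph \(\Ind\Gamma\) for
the induced module. The construction extends those of Deodhar \cite{De}
and Geck \cite{Ge}, and it involves a family of polynomials generalizing
the Kazhdan--Lusztig polynomials. When \(\Gamma\) is a Kazhdan--Lusztig
cell, \(\Ind\Gamma\) is part of the Kazhdan--Lusztig graph of \(W\) and
so has nonnegative weights; for Weyl groups the polynomials are then
nonnegative too, by Grojnowski and Haiman \cite{GH}.

In \cite[Section 10]{Bl} Blasiak asked whether nonnegativity of the
weights of \(\Gamma\) is all that is needed, either for the polynomials
or for the structure constants of the induced basis, among which are the
weights of \(\Ind\Gamma\). He reported that his computations in symmetric
groups were consistent with both positivity conjectures. That case has a
special interest. The Kazhdan--Lusztig graph of \(S_n\) is obtained from
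a single vertex by inducing along \(S_1\subset S_2\subset\cdots\subset
S_n\), so the conjectures would make its nonnegativity, for which no
combinatorial explanation is available (see \cite{Wa}), a property that
passes from each step to the next.

We prove that both conjectures are false in symmetric groups. Whenever
\(J\ne S\) has a component of rank at least three, there is a bipartite
\(W_J\)-graph, with all weights equal to 0 or 1, whose induced graph has
an arc of weight \(-1\) (Theorem~\ref{negative}). In particular this
happens for \(S_k\subset S_{k+1}\) for every \(k\ge4\), and induction
does not preserve admissibility. On the other hand, if \(W_J\) has type
\(A_1\) or \(A_2\) then induction preserves nonnegativity of weights, in
every Coxeter group (Theorem~\ref{positive}). This determines exactly
which connected sets \(J\) have the property in type \(A\). We do not
decide the case of a disconnected \(J\) whose components all have rank at
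most two.

Our method resembles the theory of \(W\!\)-graph ideals of Howlett and
Nguyen \cite{HN}. There one works inside a module whose standard basis is
indexed by an ideal of the weak order, and one finds the \(W\!\)-graph
from two facts alone: its basis is fixed by a semilinear involution, and
it agrees with the standard basis modulo the parameter. We work with
the ideal of minimal coset representatives, where the weak ascents and
descents act by the operators of \(\Gamma\) rather than by scalars. For
the counterexample only five elements of the ideal are needed. In type
\(A_2\) the same two facts yield formulas for all the weights. One term
in these formulas is a difference, and to control it we prove that the
coefficients of \(c_xc_y\) in the Kazhdan--Lusztig basis are nonnegative
at \(v=\sqrt{-1}\) whenever \(y\) lies in a finite standard parabolic
subgroup (Theorem~\ref{atzero}). We have not found this inequality in the
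literature. It is deduced from the Hodge--Riemann relations of
\cite{EW2}.

Sections 2 to 4 fix notation and recall the induction construction.
Section~5 gives a small example showing where a negative sign can come
from, and Section~6 produces one in type \(A\). Section~7 proves the
inequality for structure constants, and Section~8 applies it to
induction from types \(A_1\) and \(A_2\).

\section{Coxeter groups and Hecke algebras}

Let \((W,S)\) be a Coxeter system of finite rank, with length function
\(l\) and Bruhat order \(\le\), and write \(m(s,t)\) for the order of
\(st\). For \(J\subseteq S\) let \(W_J=\langle J\rangle\), and let
\(D_J\) be the set of \(x\in W\) with \(xs>x\) for all \(s\in J\). If
\(x\in D_J\) and \(s\in S\) then either \(sx\in D_J\) or \(sx=xt\) for
some \(t\in J\) (see \cite[Lemma 2.1]{De}).

Let \(\A=\Z[v,v^{-1}]\) and \(\delta=v+v^{-1}\). The Hecke algebra
\(\HH\) is the \(\A\)-algebra with basis \((\,T_w\mid w\in W\,)\) in
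which the elements \(C_s=T_s+v\) satisfy
\[
C_sT_w=\begin{cases}T_{sw}+vT_w&\text{if \(sw>w\),}\\
T_{sw}+v^{-1}T_w&\text{if \(sw<w\).}\end{cases}
\]
Our \(v\) is the \(-q\) of \cite{HN}. We have \(C_s^2=\delta C_s\), and
for \(m(s,t)=2\) and \(m(s,t)=3\) the braid relations take the respective
forms
\begin{equation}\label{braid}
C_sC_t=C_tC_s,\qquad C_sC_tC_s-C_s=C_tC_sC_t-C_t.
\end{equation}
The subalgebra generated by the \(C_s\) with \(s\in J\) is denoted by
\(\HH_J\).

Let \(h\mapsto\overline h\) be the ring involution of \(\HH\) that
inverts \(v\) and fixes each \(C_s\). By \cite{KL} there are unique
elements \(c_w=\sum_{y\le w}p_{y,w}T_y\) with \(\overline{c_w}=c_w\),
\(p_{w,w}=1\) and \(p_{y,w}\in v\Z[v]\) for \(y<w\). If \(zs<z\) then
\begin{equation}\label{descent}
c_z=\sum_{w<ws}p_{ws,z}T_wC_s,
\end{equation}
and these \(c_z\) form a basis of \(\HH C_s\). Similarly, if \(W_J\) is
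finite with longest element \(w_J\), and \(zs<z\) for all \(s\in J\),
then
\begin{equation}\label{alldescent}
c_z=\sum_{y\in D_J}p_{yw_J,z}T_yc_{w_J}.
\end{equation}

\section{\(W\!\)-graphs}

A \emph{\(W\!\)-graph} \(\Gamma\) consists of a set \(V\!\), a colouring
\(\tau\) of \(V\) by subsets of \(S\), and integers \(\mu(\beta,\gamma)\)
for \(\beta,\gamma\in V\!\), such that the rule
\begin{equation}\label{wgraph}
C_s\gamma=\begin{cases}\delta\gamma&\text{if \(s\in\tau(\gamma)\),}\\
\sum_{\{\beta\mid s\in\tau(\beta)\}}\mu(\beta,\gamma)\beta
&\text{if \(s\notin\tau(\gamma)\)}\end{cases}
\end{equation}
makes \(\A V\) an \(\HH\)-module. The semilinear involution of \(\A V\)
that fixes \(V\) is compatible with the involution of \(\HH\).

\begin{defn}
There is an \emph{arc} of weight \(\mu(\beta,\gamma)\) from \(\gamma\) to
\(\beta\) if \(\mu(\beta,\gamma)\ne0\) and
\(\tau(\beta)\not\subseteq\tau(\gamma)\). We call \(\Gamma\)
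\emph{nonnegative} if all its arcs have positive weight. Following
\cite{St}, we call \(\Gamma\) \emph{admissible} if it is also bipartite
and \(\mu(\beta,\gamma)=\mu(\gamma,\beta)\) whenever \(\tau(\beta)\) and
\(\tau(\gamma)\) are incomparable.
\end{defn}

Thus the arcs carry precisely the weights that occur in \eqref{wgraph}.
The basis \((c_w)\) is a \(W\!\)-graph for left multiplication, with
\(c_w\) coloured by \(\{\,s\mid sw<w\,\}\), and likewise for right
multiplication. Both graphs are nonnegative, by
\cite[Corollary 1.2]{EW1}.

\section{Induced \(W\!\)-graphs}

Let \(J\subseteq S\), and let \(\Gamma\) be a \(W_J\)-graph with finite
vertex set \(V\!\). The module \(\M=\HH\otimes_{\HH_J}\A V\) has the
\(\A\)-basis \((\,T_x\otimes\gamma\mid x\in D_J,\ \gamma\in V\,)\), and
\begin{equation}\label{action}
C_s(T_x\otimes\gamma)=\begin{cases}
T_{sx}\otimes\gamma+vT_x\otimes\gamma&\text{if \(x<sx\in D_J\),}\\
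T_{sx}\otimes\gamma+v^{-1}T_x\otimes\gamma&\text{if \(sx<x\),}\\
T_x\otimes C_t\gamma&\text{if \(sx=xt\) with \(t\in J\).}\end{cases}
\end{equation}
In the language of \cite{HN}, the first two cases are the strong ascents
and descents of \(x\), and the third replaces the weak ones. The module
carries the involution
\(\overline{h\otimes\gamma}=\overline h\otimes\gamma\).

\begin{thr}[Howlett and Yin {\cite[Section 5]{HY}}]\label{hy}
The module \(\M\) has a unique basis of elements \(c_{x,\gamma}\) that
are fixed by the involution and satisfy
\[
c_{x,\gamma}=T_x\otimes\gamma+\sum_{y<x}\,\sum_{\beta\in V}
p_{y,\beta;x,\gamma}\,T_y\otimes\beta
\]
with \(y\in D_J\) and \(p_{y,\beta;x,\gamma}\in v\Z[v]\). This basis is
the vertex set of a \(W\!\)-graph \(\Ind\Gamma\) whose module is \(\M\).
\end{thr}

We shall recognize elements of this basis by a principle that also
underlies Section~7 of \cite{HN}. It is convenient to allow denominators.
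Let \(\mathcal O\) be the ring of functions in \(\mathbb Q(v)\) with no
pole at \(v=0\), and let \(\LL\) be the \(\mathcal O\)-span of the
elements \(T_x\otimes\gamma\) in \(\mathbb Q(v)\otimes_\A\M\).

\begin{lem}\label{recognize}
Suppose that \(g\in\M\) satisfies \(\overline g=g\) and
\(g\equiv\sum n_{x,\gamma}T_x\otimes\gamma\) modulo \(v\LL\), where the
\(n_{x,\gamma}\) are integers. Then \(g=\sum n_{x,\gamma}c_{x,\gamma}\).
\end{lem}

\begin{proof}
The \(c_{x,\gamma}\) form an \(\mathcal O\)-basis of \(\LL\), congruent
to the standard one modulo \(v\LL\). So the coefficients of
\(g-\sum n_{x,\gamma}c_{x,\gamma}\) in this basis lie in
\(\A\cap v\mathcal O=v\Z[v]\). They are also fixed by the involution, and
therefore vanish.
\end{proof}

\section{An example}

Let \(W\) have type \(B_3\), with \(m(r,t)=3\), \(m(s,t)=4\) and
\(m(r,s)=2\), and let \(J=\{s,t\}\). Let \(\Gamma\) consist of one vertex
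\(\gamma\), of colour \(\{s\}\). Then \(\M\) is the module of the
\(W\!\)-graph ideal \(D_J\) with respect to \(\{s\}\), one of the ideals
described at the end of Section~8 of \cite{HN}. Write \(b_x\) for
\(T_x\otimes\gamma\). From \eqref{action} and Lemma~\ref{recognize} we
obtain
\begin{align*}
c_{r,\gamma}&=C_rb_1=b_r+vb_1,\\
c_{tr,\gamma}&=C_tc_{r,\gamma}=b_{tr}+vb_r,\\
c_{str,\gamma}&=C_sc_{tr,\gamma}-c_{r,\gamma}
=b_{str}+vb_{tr}+v^2b_r-vb_1.
\end{align*}
The correction term \(c_{r,\gamma}\) brings with it a multiple of
\(b_1\), and there is nothing for this to cancel.

Signs of this kind are familiar from Hecke algebras with unequal
parameters (see \cite{Lu}), and the example has two limitations. The
vertices \(c_{str,\gamma}\) and \(c_{1,\gamma}\) have the same colour, so
the negative coefficient is not the weight of an arc. Moreover,
\(\Gamma\) is a cell that is not a Kazhdan--Lusztig cell, and by
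\cite{Ng} there are no such admissible cells in type \(A\). There we must
obtain the same effect from the arcs between cells.

\section{Negative weights in type \(A\)}

Let \(K=\{s_1,s_2,\dots,s_k\}\) generate a Coxeter group of type \(A_k\),
numbered in the usual way, and write \(C_i\) for \(C_{s_i}\).

\begin{defn}
The graph \(\Gamma_k\) has a vertex \(o\), and a vertex \(e_{jl}\) for
each pair of integers with \(0\le j<l\le k+1\). The colours are
\(\tau(o)=\emptyset\) and
\[
\tau(e_{jl})=\{\,s_i\mid 1\le i\le k\text{ and }i\in\{j,l\}\,\}.
\]
We join \(e_{jl}\) to \(e_{j'l'}\) if \(|j-j'|+|l-l'|=1\), and we join
\(o\) to \(e_{j,j+1}\) for \(0\le j\le k\). We put
\(\mu(\beta,\gamma)=1\) if \(\beta\) and \(\gamma\) are joined, and
\(\mu(\beta,\gamma)=0\) otherwise.
\end{defn}

\begin{lem}\label{isgraph}
\(\Gamma_k\) is an admissible \(W_K\)-graph.
\end{lem}

\begin{proof}
The function \(\mu\) is symmetric and nonnegative. The graph is
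bipartite, since we may give \(e_{jl}\) the parity of \(j+l\) and declare
\(o\) even. The operators defined by \eqref{wgraph} satisfy
\(C_i^2=\delta C_i\), since the image of \(C_i\) is spanned by vertices
whose colour contains \(s_i\). It remains to check the braid relations.

Let \(U\) be the free \(\A\)-module with basis \(u_0,u_1,\dots,u_{k+1}\).
For \(1\le i\le k\) define \(E_i\) on \(U\) by \(E_iu_i=\delta u_i\),
\(E_iu_{i\pm1}=u_i\), and \(E_iu_j=0\) otherwise. Then
\(E_i^2=\delta E_i\), and we have \(E_iE_j=0\) for \(|i-j|>1\) and
\(E_iE_jE_i=E_i\) for \(|i-j|=1\). By \eqref{braid}, the operators
\(E_i-v\) satisfy the braid relations. Identify \(e_{jl}\) with
\(u_j\wedge u_l\). The operator \(C_i\) given by \eqref{wgraph} is then
\(u\wedge u'\mapsto E_iu\wedge u'+u\wedge E_iu'\). Since \(E_i\) has rank
one,
\[
\textstyle\bigwedge^2(E_i-v)=v^2-vC_i=-v(C_i-v).
\]
So the braid relations hold on the span of the \(e_{jl}\).

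Now consider \(o\), for which \(C_io=e_{i-1,i}+e_{i,i+1}\). If
\(|i-j|>2\) then \(C_jC_io=0\), while
\[
C_{i+2}C_io=e_{i,i+2}=C_iC_{i+2}o.
\]
Finally, \(C_{i+1}C_io=e_{i-1,i+1}+\delta e_{i,i+1}\) and
\(C_iC_{i+1}o=e_{i,i+2}+\delta e_{i,i+1}\), whence
\[
(C_iC_{i+1}C_i-C_i)o=\delta^2e_{i,i+1}
=(C_{i+1}C_iC_{i+1}-C_{i+1})o,
\]
as required.
\end{proof}

If \(K\) is a connected component of \(J\), then \(\Gamma_k\) is also an
admissible \(W_J\)-graph, on which \(C_s\) acts as zero for all
\(s\in J\setminus K\).

\begin{thr}\label{negative}
Suppose that \(J\) has a connected component \(K\) of type \(A_k\), where
\(k\ge3\), and that some \(r\in S\setminus J\) satisfies \(m(r,s_1)=3\)
and \(m(r,s_2)=m(r,s_3)=2\). Let \(x=s_3s_2s_1r\). Then in
\(\Ind\Gamma_k\) we have \(p_{1,e_{23};x,o}=-v\), and there is an arc of
weight \(-1\) from \(c_{x,o}\) to \(c_{1,e_{23}}\).
\end{thr}

\begin{proof}
Let \(y_0,y_1,y_2,y_3,y_4\) be the elements \(1\), \(r\), \(s_1r\),
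\(s_2s_1r\), \(x\) of \(D_J\), and write \([j,\gamma]\) for
\(T_{y_j}\otimes\gamma\), extended linearly in \(\gamma\). For
\(0\le j<i\le3\) the generator \(s_i\) commutes with \(y_j\), and
\(s_2y_4=y_4s_3\). So \eqref{action} gives
\begin{align*}
C_i[i,\gamma]&=[i+1,\gamma]+v[i,\gamma]&&(1\le i\le3),\\
C_i[j,\gamma]&=[j,C_i\gamma]&&(0\le j<i\le3),\\
C_2[3,\gamma]&=[2,\gamma]+v^{-1}[3,\gamma],\\
C_2[4,\gamma]&=[4,C_3\gamma].
\end{align*}
For every vertex \(\gamma\) we have \(c_{y_0,\gamma}=[0,\gamma]\) and
\(c_{y_1,\gamma}=C_r[0,\gamma]=[1,\gamma]+v[0,\gamma]\). We now ascend
the chain, using Lemma~\ref{recognize} at each step.

Since \(C_1o=e_{01}+e_{12}\), we have
\[
c_{y_2,o}=C_1c_{y_1,o}=[2,o]+v[1,o]+v[0,e_{01}+e_{12}].
\]
Next, \(C_2o=e_{12}+e_{23}\), \(C_2e_{01}=e_{02}\) and
\(C_2e_{12}=\delta e_{12}\). So
\begin{align*}
c_{y_3,o}&=C_2c_{y_2,o}-c_{y_0,e_{12}}\\
&=[3,o]+v[2,o]+v[1,e_{12}+e_{23}]+v[0,e_{02}]+v^2[0,e_{12}].
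\end{align*}
Similarly \(C_3o=e_{23}+e_{34}\), \(C_3e_{12}=e_{13}\),
\(C_3e_{23}=\delta e_{23}\) and \(C_3e_{02}=e_{03}\). The coefficient of
\([1,e_{23}]\) in \(C_3c_{y_3,o}\) is therefore \(1+v^2\), and
\begin{align*}
c_{y_4,o}&=C_3c_{y_3,o}-c_{y_1,e_{23}}\\
&=[4,o]+v[3,o]+v[2,e_{23}+e_{34}]+v[1,e_{13}]+v^2[1,e_{23}]\\
&\qquad+v[0,e_{03}]+v^2[0,e_{13}]-v[0,e_{23}].
\end{align*}
This proves the first assertion.

For the second, apply \(C_2\) to the last expression. Modulo \(v\LL\) the
only terms that contribute are \([4,o]\), \(v[3,o]\) and
\(-v[0,e_{23}]\), and they give \([4,e_{23}+e_{34}]\), \([3,o]\) and
\(-[0,e_{23}]\) respectively. By Lemma~\ref{recognize},
\[
C_2c_{y_4,o}=c_{y_4,e_{23}}+c_{y_4,e_{34}}+c_{y_3,o}-c_{y_0,e_{23}}.
\]
Comparison with \eqref{wgraph} completes the proof.
\end{proof}

\begin{rem}
The smallest case is \(S_4\subset S_5\), where \(\Gamma_3\) has eleven
vertices. If the edges at \(o\) are given weight \(N\) instead of 1, then
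the same calculations produce an admissible graph and an induced arc of
weight \(-N\). So the induced weights are not even bounded below.
\end{rem}

\section{An inequality for structure constants}

Write \(c_xc_y=\sum_zh_{x,y,z}c_z\). Each \(h_{x,y,z}\) is fixed by the
involution, and is therefore a polynomial in \(\delta\). We write
\(h_{x,y,z}(0)\) for its value at \(\delta=0\), that is, at
\(v=\sqrt{-1}\). By \cite{EW2} the coefficients of \(h_{x,y,z}\) as a
Laurent polynomial in \(v\) are nonnegative and unimodal. These
properties do not determine the sign of \(h_{x,y,z}(0)\), as
\(v^2+1+v^{-2}=\delta^2-1\) shows. We shall interpret this value as a
signature, as Leung and Reiner \cite{LR} did for the Charney--Davis
quantity of a polytope.

Let \(H=\bigoplus_iH^i\) be a finite-dimensional real vector space,
graded in degrees of a single parity, with a nondegenerate symmetric form
that pairs \(H^i\) with \(H^{-i}\). A self-adjoint operator \(L\) of
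degree 2 satisfies the \emph{Hodge--Riemann relations} if two conditions
hold. First, \(L^i\colon H^{-i}\to H^i\) is bijective for all \(i\ge0\).
Second, the forms \(\langle u,L^iu'\rangle\) are definite on the spaces
\(P^{-i}=H^{-i}\cap\ker L^{i+1}\), with a sign that alternates as \(i\)
increases by~2.

\begin{lem}\label{signature}
Suppose that \(H\) is graded in even degrees and that \(L\) satisfies the
Hodge--Riemann relations. Suppose also that \(L,Y_1,\dots,Y_n\) are
commuting self-adjoint operators of degree 2 with
\(L^2+Y_1^2+\cdots+Y_n^2=0\). Then
\(\sum_{j\in\Z}(-1)^j\dim H^{2j}\ge0\).
\end{lem}

\begin{proof}
Normalize the sign of the form so that the sign attached to \(P^{-2j}\)
is \((-1)^j\). Since \(H^0\) is the orthogonal sum of the spaces
\(L^jP^{-2j}\), its signature is
\[
\sum_{j\ge0}(-1)^j(\dim H^{-2j}-\dim H^{-2j-2})
=\sum_{j\in\Z}(-1)^j\dim H^{2j}.
\]
We must show that this is nonnegative.

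We use Dirac's device for extracting a square root of a sum of squares.
Choose anticommuting Hermitian matrices \(g_1,\dots,g_n\) of some size
\(d\), each with square 1. Give \(U=H\otimes\mathbb C^d\) the product
Hermitian form, so that the signature of \(U^0\) is \(d\) times that of
\(H^0\), and write \(L\) for \(L\otimes1\). The operator
\(Y=\sum_jY_j\otimes g_j\) is self-adjoint, commutes with \(L\), and
satisfies \(Y^2=-L^2\). Hence \(Z=L+\sqrt{-1}\,Y\) and its adjoint
\(Z^*=L-\sqrt{-1}\,Y\) satisfy \(Z^*Z=ZZ^*=0\).

The form \(\langle Lu,Lu'\rangle\) on \(U^{-2}\) is nondegenerate; let it
have \(a\) positive and \(b\) negative squares. Then \(U^0\) has
\(a+c\) positive and \(b\) negative squares, where \(c=d\dim P^0\). If
\(u,u'\in U^{-2}\) lie in the kernel of \(Z\), then
\[
4\langle Lu,Lu'\rangle=\langle Z^*u,Z^*u'\rangle
=\langle u,ZZ^*u'\rangle=0.
\]
So this kernel is totally isotropic and has dimension at most \(a\),
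whence \(\dim ZU^{-2}\ge b\). But \(ZU^{-2}\) is a totally isotropic
subspace of \(U^0\), since \(Z^*Z=0\), and so its dimension is at most
\(a+c\). Thus \(a+c-b\ge0\), as required.
\end{proof}

We recall what we need about Soergel bimodules. Let \(\mathfrak h\) be
the real reflection representation used in \cite{EW1,EW2}, let \(R\) be
the symmetric algebra of \(\mathfrak h^*\), with \(\mathfrak h^*\) in
degree 2, and let \(\rho\in\mathfrak h^*\) be positive on all simple
coroots. The indecomposable Soergel \(R\)-bimodules \(B_w\) satisfy
\begin{equation}\label{decomposition}
B_x\otimes_RB_y\cong\bigoplus_zH_z\otimes_{\mathbb R}B_z,
\end{equation}
where \(H_z\) is a graded vector space with
\(\sum_i(\dim H_z^i)v^i=h_{x,y,z}\). Homogeneous endomorphisms of the
left hand side act on each \(H_z\), through the quotient that kills all
endomorphisms of \(B_z\) of positive degree and all maps between
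different \(B_z\). The intersection form induces a nondegenerate graded
form on \(H_z\), and adjoint endomorphisms act by adjoint operators. In
particular \(R\) acts on \(H_z\) by self-adjoint operators, through the
multiplication \(b\otimes b'\mapsto b\otimes fb'\) in the middle. The
relative hard Lefschetz theorem and the relative Hodge--Riemann relations
of \cite{EW2} assert that \(\rho\), acting in this way, satisfies the
Hodge--Riemann relations on every \(H_z\).

\begin{thr}\label{atzero}
Let \(J\subseteq S\) be such that \(W_J\) is finite. Then
\(h_{x,y,z}(0)\ge0\) for all \(y\in W_J\) and all \(x,z\in W\!\). In
particular, if \(W\) is finite then all its structure constants are
nonnegative at \(v=\sqrt{-1}\).
\end{thr}

\begin{proof}
We may assume that \(J\ne\emptyset\). We may also assume that \(H_z\) is
graded in even degrees, since otherwise \(h_{x,y,z}(0)=0\).

Let \(f\in R\) be homogeneous of positive degree and invariant under
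\(W_J\). As \(B_y\) is a summand of a tensor product of bimodules
\(R\otimes_{R^s}R\) with \(s\in J\), suitably shifted, we have \(fb=bf\)
for all \(b\in B_y\). So multiplication by \(f\) in the middle of
\(B_x\otimes_RB_y\) coincides with multiplication by \(f\) on the right.
In \eqref{decomposition} this is an endomorphism of positive degree of
each \(B_z\). Therefore \(f\) acts as zero on \(H_z\).

Since \(W_J\) is finite, \(\mathfrak h^*\) is the direct sum of the space
of \(W_J\)-invariants and the span \(E\) of the simple roots of \(J\),
and \(E\) has a \(W_J\)-invariant inner product. Let \(L\) be the
component of \(\rho\) in \(E\). It is nonzero, and by the previous
paragraph it acts on \(H_z\) as \(\rho\) does. Extend it to an orthogonal
basis \(L,Y_1,\dots,Y_n\) of \(E\) consisting of vectors of equal length.
The polynomial \(L^2+Y_1^2+\cdots+Y_n^2\) is \(W_J\)-invariant, and so
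acts as zero. Lemma~\ref{signature} now gives
\(h_{x,y,z}(0)=\sum_j(-1)^j\dim H_z^{2j}\ge0\).
\end{proof}

\section{Inducing from types \(A_1\) and \(A_2\)}

Let \(W\) be arbitrary, let \(J=\{s,t\}\) with \(m(s,t)=3\), and let
\(\Gamma\) be a finite nonnegative \(W_J\)-graph. Write \(c_J\) for
\(c_{sts}=C_sC_tC_s-C_s\), and put \(\Delta=\delta(\delta^2-1)\), so that
\(c_J^2=\Delta c_J\).

Divide the vertices into sets \(V_\emptyset\), \(V_s\), \(V_t\), \(V_J\)
according to colour. Define linear maps by the equations
\begin{align*}
C_s\alpha&=a_s\alpha+m_1\alpha,&
C_t\alpha&=a_t\alpha+m_1\alpha&&(\alpha\in V_\emptyset),\\
C_t\beta&=\sigma\beta+b_s\beta,&
C_s\beta'&=\sigma\beta'+b_t\beta'&&(\beta\in V_s,\ \beta'\in V_t),
\end{align*}
where \(a_s\) takes values in \(\Z V_s\) and \(a_t\) in \(\Z V_t\), the
map \(\sigma\) interchanges \(\Z V_s\) and \(\Z V_t\), and \(m_1\),
\(b_s\), \(b_t\) take values in \(\Z V_J\). Put \(m_2=b_sa_s\) and
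\(m_3=b_t\sigma a_s\). All these maps have nonnegative integer matrices.

\begin{lem}\label{ranktwo}
We have \(\sigma^2=1\), and \(\sigma\) permutes \(V_s\cup V_t\). For
\(\beta\in V_s\) and \(\alpha\in V_\emptyset\),
\[
c_J\beta=\delta(\delta b_s+b_t\sigma)\beta,\qquad
c_J\alpha=\bigl((\delta^2-1)m_1+\delta m_2+m_3\bigr)\alpha.
\]
\end{lem}

\begin{proof}
Direct calculation gives
\[
(C_sC_tC_s-C_s)\beta=\delta(\sigma^2\beta-\beta)
+\delta(\delta b_s+b_t\sigma)\beta.
\]
By \eqref{braid} this lies in the image of \(C_t\), which has no
component in \(\A V_s\). Hence \(\sigma^2\beta=\beta\), and the same
holds on \(V_t\) by symmetry. A nonnegative integer matrix with square 1
is a permutation matrix. Finally
\(C_tC_s\alpha=(\sigma a_s+m_2+\delta m_1)\alpha\); applying \(C_s\) and
subtracting \(C_s\alpha\) gives the last formula.
\end{proof}

The same applies to right multiplication by \(\HH_J\) on the basis
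\((c_w)\). Divide this basis into sets \(X_\emptyset\), \(X_s\), \(X_t\),
\(X_J\) according to the right descents of \(w\) in \(J\), and denote the
corresponding maps by \(A_s\), \(A_t\), \(\Sigma\), \(B_s\), \(B_t\),
\(M_1\), \(M_2\), \(M_3\). Their matrices are nonnegative. For
\(\xi\in X_\emptyset\) we have
\(\xi c_J=((\delta^2-1)M_1+\delta M_2+M_3)\xi\), and so
Theorem~\ref{atzero} has the following consequence.

\begin{cor}\label{difference}
The matrix of \(M_3-M_1\) is nonnegative.
\end{cor}

Over \(\mathbb Q(v)\) the algebra \(\HH_J\) is semisimple, with three
simple modules. These are the module on which \(C_s\) and \(C_t\) vanish,
a module of dimension two, and the module on which both act as
\(\delta\). They account respectively for the subquotients of
\(\mathbb Q(v)V\) spanned by \(V_\emptyset\), by \(V_s\cup V_t\) and by
\(V_J\). For each vertex \(\gamma\) let \(\gamma^\flat\) be its component
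in the isotypic summand that corresponds to its colour, and extend
\(\gamma\mapsto\gamma^\flat\) linearly. The \(\gamma^\flat\) form a
basis, \(\gamma^\flat=\gamma\) for \(\gamma\in V_J\), and
\(C_t\beta^\flat=(\sigma\beta)^\flat\) for \(\beta\in V_s\). The
projection onto the third summand is \(\Delta^{-1}c_J\). Thus, for
\(\beta\in V_s\cup V_t\) and \(\alpha\in V_\emptyset\),
\begin{equation}\label{flat}
\beta=\beta^\flat+\Delta^{-1}c_J\beta,\qquad
\alpha=\alpha^\flat+(w_s\alpha)^\flat+(w_t\alpha)^\flat
+\Delta^{-1}c_J\alpha,
\end{equation}
for certain maps \(w_s\) and \(w_t\) with values in the spans of \(V_s\)
and \(V_t\). Applying \(C_s\) and \(C_t\) to the second equation gives
\(\delta w_s+\sigma w_t=a_s\) and \(\delta w_t+\sigma w_s=a_t\), whence
\begin{equation}\label{ws}
w_s=\frac{\delta a_s-\sigma a_t}{\delta^2-1},\qquad
w_t=\frac{\delta a_t-\sigma a_s}{\delta^2-1}.
\end{equation}
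By Lemma~\ref{ranktwo}, the coefficients of \(\gamma^\flat-\gamma\) are
rational functions of \(\delta\) that tend to zero as
\(\delta\to\infty\). So \(\gamma^\flat\) is fixed by the involution, and
\(T_x\otimes\gamma^\flat\equiv T_x\otimes\gamma\) modulo \(v\LL\) for all
\(x\in D_J\).

Let \(\Pi\) be the union of the three sets
\(X_\emptyset\times V_\emptyset\), \(X_s\times V_s\) and
\(X_J\times V_J\), which we call its first, second and third
\emph{parts}. On these parts define, respectively,
\[
f(\xi,\alpha)=\xi\otimes\alpha^\flat,\qquad
f(\xi,\beta)=\delta^{-1}\xi\otimes\beta^\flat,\qquad
f(\xi,\gamma)=\Delta^{-1}\xi\otimes\gamma,
\]
and extend \(f\) bilinearly on each part. These elements are fixed by the
involution.

\begin{lem}\label{fbasis}
The elements \(f(\pi)\), for \(\pi\in\Pi\), lie in \(\LL\), and modulo
\(v\LL\) they run through the elements \(T_x\otimes\gamma\), each once.
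Those in the third part lie in \(\M\). If \(r\in S\) and
\(\pi=(c_w,\gamma)\), then \(C_rf(\pi)=\delta f(\pi)\) when \(rw<w\).
Otherwise \(C_rf(\pi)\) is a nonnegative integer combination of elements
\(f(\pi')\) with \(\pi'\) in the same part as \(\pi\).
\end{lem}

\begin{proof}
For \(\alpha\in V_\emptyset\) and \(u\in W_J\) we have
\(T_u\alpha^\flat=(-v)^{l(u)}\alpha^\flat\), and so
\(f(c_x,\alpha)\equiv T_x\otimes\alpha\) for all \(x\in D_J\).

The elements of \(X_s\) are the \(c_z\) with \(z=ys\) or \(z=yts\), where
\(y\in D_J\). For \(\beta\in V_s\), equation \eqref{descent} gives
\(f(c_z,\beta)=\sum_{w<ws}p_{ws,z}T_w\otimes\beta^\flat\). Each such
\(w\) lies in \(D_J\{1,t,st\}\), and
\[
T_t\beta^\flat=(\sigma\beta)^\flat-v\beta^\flat,\qquad
T_{st}\beta^\flat=-v(\sigma\beta)^\flat.
\]
Hence \(f(c_{ys},\beta)\equiv T_y\otimes\beta\) and
\(f(c_{yts},\beta)\equiv T_y\otimes\sigma\beta\).

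For \(c_z\in X_J\) and \(\gamma\in V_J\), equation \eqref{alldescent}
gives \(f(c_z,\gamma)=\sum_{y\in D_J}p_{ysts,z}T_y\otimes\gamma\). This
proves the first two assertions.

The third is clear when \(rw<w\). If \(rw>w\) then \(C_rc_w\) is a
nonnegative integer combination of elements \(c_{w'}\), each having all
the right descents of \(w\). If \(w'\) has more right descents in \(J\)
than \(w\) has, then \(c_{w'}\otimes\gamma^\flat=0\), by \eqref{descent}
and \eqref{alldescent}. The remaining terms have the stated form.
\end{proof}

For \(\pi\in\Pi\) let \(c(\pi)\) be the vertex of \(\Ind\Gamma\) that is
congruent to \(f(\pi)\) modulo \(v\LL\).

\begin{prop}\label{expansion}
For each \(\pi\in\Pi\) there is a finite expansion
\[
c(\pi)=f(\pi)+\sum_{\pi'}F_{\pi',\pi}f(\pi'),
\]
in which \(\pi'\) runs through the parts later than that of \(\pi\), each
\(F_{\pi',\pi}\) is a rational function of \(\delta\), and
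\(\delta F_{\pi',\pi}\) has a finite nonnegative limit as
\(\delta\to\infty\).
\end{prop}

\begin{proof}
On the third part \(c(\pi)=f(\pi)\), by Lemmas \ref{recognize}
and~\ref{fbasis}. In the other two cases we exhibit an element of \(\M\)
that is fixed by the involution and has an expansion of the stated form.
Since each \(F_{\pi',\pi}\) then lies in \(v\mathcal O\),
Lemma~\ref{recognize} identifies this element with \(c(\pi)\). We shall
use the identity
\begin{equation}\label{top}
\xi\otimes\Delta^{-1}c_J\gamma=\Delta^{-2}\xi c_J\otimes c_J\gamma
=\Delta^{-1}f(\xi c_J,c_J\gamma),
\end{equation}
valid for all \(\xi\in\HH\) and \(\gamma\in V\!\).

Suppose first that \(\pi=(\xi,\beta)\) lies in the second part. The
element \(\delta^{-1}\xi\otimes\beta\) is in \(\M\), since
\(\xi\in\HH C_s\) and \(C_s\beta=\delta\beta\). By \eqref{flat},
\eqref{top} and Lemma~\ref{ranktwo},
\[
\delta^{-1}\xi\otimes\beta=f(\xi,\beta)+\frac1{\delta^2-1}
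f\bigl((\delta B_s+B_t\Sigma)\xi,(\delta b_s+b_t\sigma)\beta\bigr).
\]
Subtracting \(f(B_s\xi,b_s\beta)\), which lies in \(\M\), we obtain
\begin{multline*}
c(\pi)=f(\pi)+\frac{\delta}{\delta^2-1}
\bigl(f(B_s\xi,b_t\sigma\beta)+f(B_t\Sigma\xi,b_s\beta)\bigr)\\
+\frac1{\delta^2-1}
\bigl(f(B_s\xi,b_s\beta)+f(B_t\Sigma\xi,b_t\sigma\beta)\bigr).
\end{multline*}
The limits in question are nonnegative.

Now suppose that \(\pi=(\xi,\alpha)\) lies in the first part, and expand
\(\xi\otimes\alpha\) by means of \eqref{flat}. Recall that elements of
\(X_J\) give zero when tensored with \(\beta^\flat\), for
\(\beta\in V_s\cup V_t\). So for \(\beta\in V_s\) we have
\[
\xi\otimes\beta^\flat=\delta^{-1}\xi C_s\otimes\beta^\flat
=f(A_s\xi,\beta).
\]
Similarly, if \(\beta'\in V_t\) then
\(\xi\otimes\beta'^{\,\flat}=\delta^{-1}\eta\otimes\beta'^{\,\flat}\),
where \(\eta=A_t\xi\). Since \((\Sigma\eta)C_t-\eta\) lies in the span of
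\(X_J\), and \((\Sigma\eta)C_s=\delta\,\Sigma\eta\), this equals
\[
\delta^{-1}(\Sigma\eta)\otimes C_t\beta'^{\,\flat}
=(\Sigma\eta)\otimes\beta'^{\,\flat}
=\delta^{-1}(\Sigma\eta)\otimes C_s\beta'^{\,\flat}
=f(\Sigma\eta,\sigma\beta').
\]
Hence the terms of \(\xi\otimes\alpha\) in the second part add up to
\[
g=f(A_s\xi,w_s\alpha)+f(\Sigma A_t\xi,\sigma w_t\alpha).
\]
By \eqref{ws}, the limit of \(\delta g\) is
\(f(A_s\xi,a_s\alpha)+f(\Sigma A_t\xi,\sigma a_t\alpha)\), which has
nonnegative coefficients.

Put \(f_{ij}=f(M_i\xi,m_j\alpha)\). By \eqref{top} and
Lemma~\ref{ranktwo}, the terms in the third part add up to
\[
(\delta-\delta^{-1})f_{11}+f_{12}+f_{21}+\frac{f_{13}+f_{31}}{\delta}
+\frac{\delta f_{22}+f_{23}+f_{32}}{\delta^2-1}+\frac{f_{33}}{\Delta}.
\]
Subtracting \(\delta f_{11}+f_{12}+f_{21}\), which lies in \(\M\), we
obtain
\[
c(\pi)=f(\pi)+g+\frac{f_{31}-f_{11}+f_{13}}{\delta}
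+\frac{\delta f_{22}+f_{23}+f_{32}}{\delta^2-1}+\frac{f_{33}}{\Delta}.
\]
So the limits belonging to the third part are the coefficients of
\begin{equation}\label{pairing}
f\bigl((M_3-M_1)\xi,m_1\alpha\bigr)+f(M_2\xi,m_2\alpha)
+f(M_1\xi,m_3\alpha),
\end{equation}
and these are nonnegative by Corollary~\ref{difference}.
\end{proof}

\begin{thr}\label{positive}
Let \((W,S)\) be any Coxeter system of finite rank, and let \(W_J\) have
type \(A_1\) or \(A_2\). If \(\Gamma\) is a finite nonnegative
\(W_J\)-graph then \(\Ind\Gamma\) is nonnegative.
\end{thr}

\begin{proof}
Suppose that \(W_J\) has type \(A_2\). Let \(\pi=(c_w,\gamma)\in\Pi\),
and let \(r\in S\) lie outside the colour of \(c(\pi)\). Then
\begin{equation}\label{arcs}
C_rc(\pi)=\sum_{\pi'}n_{\pi'}c(\pi')
\end{equation}
for certain integers \(n_{\pi'}\), and every arc of \(\Ind\Gamma\) has
its weight among the integers that arise in this way. Expand both sides
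of \eqref{arcs} in terms of the \(f(\pi')\), and let
\(\delta\to\infty\). By Proposition~\ref{expansion}, the coefficient of
\(f(\pi')\) on the right tends to \(n_{\pi'}\).

The left hand side is
\(C_rf(\pi)+\sum_{\pi'}F_{\pi',\pi}C_rf(\pi')\). If \(rw<w\) then the
coefficient of \(f(\pi)\) in it would be \(\delta\), which is unbounded.
So \(rw>w\), and \(C_rf(\pi)\) has nonnegative integer coefficients, by
Lemma~\ref{fbasis}. By the same lemma, each of the other terms either
equals \(\delta F_{\pi',\pi}f(\pi')\) or has coefficients tending to
zero. All the limits are therefore nonnegative, and so \(n_{\pi'}\ge0\).

If \(J=\{s\}\) the argument is the same, with only two parts. Here
\(C_s\alpha=a\alpha\) for \(\alpha\in V_\emptyset\) and \(\xi C_s=A\xi\)
for \(\xi\in X_\emptyset\), where \(a\) and \(A\) are nonnegative, and
\(\alpha^\flat=\alpha-\delta^{-1}a\alpha\). We put
\(f(\xi,\alpha)=\xi\otimes\alpha^\flat\) on
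\(X_\emptyset\times V_\emptyset\) and
\(f(\xi,\beta)=\delta^{-1}\xi\otimes\beta\) on \(X_s\times V_s\).
Lemma~\ref{fbasis} holds as before, and Proposition~\ref{expansion} is
replaced by the equations \(c(\xi,\beta)=f(\xi,\beta)\) and
\[
c(\xi,\alpha)=\xi\otimes\alpha=f(\xi,\alpha)+\delta^{-1}f(A\xi,a\alpha).
\qedhere
\]
\end{proof}

\begin{rem}
Theorem~\ref{atzero} is exactly what the case \(A_2\) requires. Let
\(\Gamma\) have two vertices, of colours \(\emptyset\) and \(J\), joined
by an edge of weight 1. Then \(m_2=m_3=0\), and by \eqref{pairing} the
arc from \(c(c_x,\alpha)\) to \(c(c_z,\gamma)\), when the colours permit
one, has weight \(h_{x,sts,z}(0)\).
\end{rem}

If \(W\) is a symmetric group and \(J\) is a proper subset of \(S\), then
each component of \(J\) has a neighbour in \(S\setminus J\) at one of its
ends. So the hypotheses of Theorem~\ref{negative} hold for any component
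of rank at least three, and we reach the following conclusion.

\begin{cor}\label{final}
Let \(W\) be a symmetric group, and let \(J\) be a nonempty proper
connected subset of \(S\). The following conditions are equivalent.
\begin{itemize}
\item[(i)] \(\Ind\Gamma\) is nonnegative for every finite nonnegative
\(W_J\)-graph \(\Gamma\).
\item[(ii)] \(\Ind\Gamma\) is nonnegative for every finite admissible
\(W_J\)-graph \(\Gamma\).
\item[(iii)] \(J\) has at most two elements.
\end{itemize}
Conditions \textup{(i)} and \textup{(ii)} also fail for every
disconnected \(J\) that has a component with three or more elements.
\end{cor}

\end{document}
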